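# A short proof of the Dai–Zhu theorem on Gabor frames with the Haar window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Zhu determined all rectangular lattices on which the Haar function generates a Gabor frame. Their proof develops a structure theory for the invariant sets of a piecewise linear circle map. We give a short, self-contained proof of the full theorem. The frame property fails exactly when certain chains of real numbers can be arbitrarily long. The triangle inequality shows that these chains follow one of two rigid rotations, and the two rotations give the two arithmetic conditions in the theorem. The proof also gives an explicit lower frame bound below the critical density.

## 1. Introduction

Let $H_c=\chi_{[0,c)}-\chi_{[-c,0)}$ for $c>0$, and let
$$\mathcal G(g;\alpha,\beta)=\{e^{-2\pi i m\beta x}g(x-n\alpha):m,n\in\mathbb Z\}.$$
Write $\mathbb N=\{1,2,\dots\}$. For $r,s>0$ with $r/s\in\mathbb Q$, let $\gcd(r,s)$ be the positive generator of $r\mathbb Z+s\mathbb Z$. If $r/s\notin\mathbb Q$, put $\gcd(r,s)=0$.

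**Theorem 1** (Dai and Zhu [2, Theorem 1.1]). *Let $\alpha,\beta>0$. If $\mathcal G(H_{1/2};\alpha,\beta)$ is a frame for $L^2(\mathbb R)$, then $\alpha\beta\le1$ and $\alpha\le1$. Assume these two inequalities.*

* *If $\alpha\beta\notin\mathbb Q$, the system is a frame if and only if $\beta\notin2\mathbb N$.*
* *If $\alpha\beta\in\mathbb Q$, the system is a frame if and only if, for all $n\in\mathbb N$,*
$$|\beta-2n|\ge\gcd(n,\alpha\beta)\quad\text{and}\quad\Big|\frac1\alpha-2n\Big|\ge\gcd\Big(n,\frac1{\alpha\beta}\Big)-\Big(\frac1{\alpha\beta}-1\Big).$$

### Previous work

The frame set of the indicator of an interval was determined by Dai and Sun [1], after work of Janssen [7] and of Gu and Han [6]. Dai and Zhu [2] then settled the Haar window. Recent papers list it among the few windows whose frame set is completely known [3, 9]. To my knowledge, the proof in [2] is the only previous proof of Theorem 1. In the numbering of the arXiv version, it has four parts:

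1. a criterion in terms of bounded null sequences, which adapts results of [5, 8] to discontinuous windows by a weak-* compactness argument (§3);
2. a classification of the maximal invariant sets of a piecewise linear circle map with a hole, of their perturbations, and of their symmetric invariant subsets (§§4–5);
3. a translation between these sets and the frame property (§§2 and 6);
4. separate arguments for $\beta<2$, for $\beta\in2\mathbb N$ and for $\alpha\beta=1$ (§7).

### What is new

Put $a=\alpha\beta$ and $c=\beta/2$. A unitary dilation turns $\mathcal G(H_{1/2};\alpha,\beta)$ into a constant multiple of
$$\mathcal G:=\mathcal G(H_c;a,1).$$
The first assertion of Theorem 1 becomes $a\le\min(1,2c)$.

Call the intervals $[na,(n+1)a)$, $n\in\mathbb Z$, *cells*. Write $x\sim y$ if $x$ and $y$ lie in the same cell. A *link* $x\to y$ is a pair of real numbers with
$$y-x\in\mathbb Z,\qquad y-c\sim x,\qquad x+c\sim y.$$
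A *chain* of length $k\ge1$ is a sequence $x_1\to x_2\to\dots\to x_k$. Let $L\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of chains.

**Theorem 2.** *Let $0<a\le\min(1,2c)$. The following are equivalent.*

(a) *$\mathcal G$ is not a frame.*

(b) *$L=\infty$.*

(c) *For some $n\in\mathbb N$, one of the following holds:*
$$c=n,\tag{C0}$$
$$2|c-n|<\gcd(n,a),\tag{C1}$$
$$2|c-na|+1-a<\gcd(na,1).\tag{C2}$$

*If $a<1$ and $L<\infty$, the optimal lower frame bound $A$ of $\mathcal G$ satisfies*
$$\frac1{64}\Big(L\Big\lceil\frac1{1-a}\Big\rceil\Big)^{-4}\le A\le\frac{2\lceil c/a\rceil}{L}.\tag{1}$$

The equivalence of (a) and (c) is the classification in Theorem 1. For irrational $a$, conditions (C1) and (C2) are impossible, and (C0) says that $\beta\in2\mathbb N$. For rational $a$, (C0) implies (C1). The two inequalities of Theorem 1 are then the negation of (C1) and the negation of (C2) divided by $a$.

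The contribution of this paper is the proof, together with the chain criterion (b) and the bounds (1). Lemma 3 below, a few lines long, replaces the classification of invariant sets. A direct $L^2$ estimate replaces the compactness criterion. Rational and irrational $a$ are treated together, as are small and large $c$. Only the lower bound at $a=1$ needs a separate paragraph. No theorem of Gabor analysis is assumed.

Several ingredients come from earlier work. Formula (4) is the standard periodization behind the Ron–Shen criterion [8], and the computation for $a=1$ is the usual Zak transform argument [4, Chapter 8]. Subtracting consecutive translates of the window, and the resulting maps $P_\pm$ (taken modulo $a$), appear in [2, Proposition 6.1], which continues the dynamical approach of [1]. The cancellation (6) is a finite version of [2, Proposition 6.3]. Everything we use is proved below.

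## 2. Chains follow rotations

Assume $0<a\le\min(1,2c)$. We prove that (b) and (c) are equivalent.

Let $I=[0,a)$, and let $t(x)\in I$ be the residue of $x$ modulo $a$. Thus $x+s\sim x$ if and only if $t(x)+s\in I$. To a pair $x,y$ with $y-x\in\mathbb Z$ attach the numbers
$$u=y-x-c\in\mathbb Z-c,\qquad v=t(y)-t(x)-u\in a\mathbb Z+c.$$
Since $y-c=x+u$ and $x+c=y-u$, the pair is a link exactly when $t(x)+u$ and $t(y)-u$ lie in $I$. These two numbers equal $t(y)-v$ and $t(x)+v$. Hence, for either choice $w=u$ or $w=v$,
$$x\to y\iff t(x)+w\in I\ \text{ and }\ t(y)-w\in I.\tag{2}$$

**Lemma 3.** *Either all links have the same $u$, or all links have the same $v$.*

*Proof.* For a link, the four numbers $t(x)$, $t(x)+u$, $t(x)+v$ and $t(x)+u+v$ lie in $I$. Therefore
$$|u|+|v|=\max(|u+v|,|u-v|)<a.$$
If two links had $u\ne u'$ and $v\ne v'$, then
$$1+a\le|u-u'|+|v-v'|<2a,$$
contrary to $a\le1$. So if two links have different $u$, they have the same $v$. Every other link differs in $u$ from at least one of them, and so has this $v$ too. ∎

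By the lemma, there is an integer $n$ such that a single row of the following table applies to all links.

| | common value $w$ | rotation step $\omega$ | circumference $\rho$ |
|---|---|---|---|
| type 1 | $u=n-c$ | $n$ | $a$ |
| type 2 | $v=c-na$ | $-na$ | $1$ |

In both rows, $t(y)-t(x)=u+v\equiv\omega\pmod\rho$. By (2), every interior point $x_i$ of a chain satisfies $t(x_i)\pm w\in I$, that is,
$$t(x_i)\in J:=[\,|w|,\ a-|w|\,).$$
So if $L=\infty$, then for some $n\in\mathbb Z$ and one of the two rows there are arbitrarily long sequences
$$t_1,\dots,t_k\in J,\qquad t_{i+1}\equiv t_i+\omega\pmod\rho.\tag{3}$$

Conversely, take a sequence (3), for any $n$ and either row. Put $x_i=t_1+(i-1)n$ in type 1, and $x_i=t_i+(i-1)na$ in type 2. Then $t(x_i)=t_i$ and $x_{i+1}-x_i\in\mathbb Z$. Each consecutive pair has $u=w$ in type 1 and $v=w$ in type 2. By (2), the $x_i$ form a chain.

It remains to decide when (3) has arbitrarily long solutions. We need $J\ne\emptyset$, that is, $2|w|<a$. Since $a\le2c$, this forces $n\ge1$. The complement of $J$ in the circle $\mathbb R/\rho\mathbb Z$ is then a half-open arc of length
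$$\ell=\rho-a+2|w|.$$
Rotation by $\omega$ has arbitrarily long orbit segments missing this arc if and only if
$$\ell=0\quad\text{or}\quad\ell<d:=\gcd(|\omega|,\rho).$$
Indeed, if $d>0$, the orbits are periodic and are the cosets of $d\mathbb Z$. Some coset misses the half-open arc exactly when $\ell<d$. If $d=0$, forward orbits are dense, and orbit segments of equal length are translates of one another. So all sufficiently long segments meet a given arc of positive length.

Either displayed condition gives $\ell<\rho$, and so itself guarantees $J\ne\emptyset$. The inequality $\ell<d$ is (C1) in type 1 and (C2) in type 2. The equality $\ell=0$ means $c=n$ in type 1, and means $a=1$ and $c=n$ in type 2. This proves (b) ⇔ (c).

## 3. Obstructions to the frame property

For now let $a,c>0$ be arbitrary. For $f\in L^2(\mathbb R)$ define the $1$-periodic functions
$$F_n(x)=\sum_{j\in\mathbb Z}f(x+j)H_c(x+j-na).$$
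The inner products of $f$ with the elements of $\mathcal G$ are the Fourier coefficients of the $F_n$. By Parseval's identity,
$$Q(f):=\sum_{m,n}\big|\langle f,e^{-2\pi im\,\cdot}H_c(\cdot-na)\rangle\big|^2=\sum_n\int_0^1|F_n(x)|^2\,dx.\tag{4}$$
Cauchy–Schwarz gives $Q(f)\le\lceil2c\rceil\lceil2c/a\rceil\|f\|^2$. Thus $\mathcal G$ is a frame if and only if $A:=\inf_{\|f\|=1}Q(f)$ is positive.

Let $x_1,\dots,x_k$ be distinct and congruent modulo $1$, and let $b_1,\dots,b_k$ be scalars. The functions $H_c(\cdot-na)$ are right-continuous step functions, and their jumps lie in the discrete set $a\mathbb Z+\{0,\pm c\}$. So for small $\varepsilon\in(0,1)$ all of them are constant on each interval $[x_i,x_i+\varepsilon)$. Applying (4) to $f=\sum_ib_i\chi_{[x_i,x_i+\varepsilon)}$ and dividing by $\varepsilon$ gives
$$A\sum_i|b_i|^2\le\sum_n\Big|\sum_ib_iH_c(x_i-na)\Big|^2.\tag{5}$$

**A frame requires $a\le\min(1,2c)$.** If $a>2c$, take $k=1$ and $x_1=c$. The right side of (5) vanishes, so $A=0$.

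If $a>1$, take $x_i=i$. At most $(k+2c)/a+1$ values of $n$ contribute to (5). For large $k$ this is less than $k$, so some nonzero vector $(b_i)$ makes the right side vanish. Again $A=0$.

This proves the first assertion of Theorem 1. From now on, $a\le\min(1,2c)$.

**Proof of (b) ⇒ (a).** Every link $x\to y$ has $y>x$. Otherwise $y$ lies between $y-c$ and $x$, so that $y-c\sim x\sim y\sim x+c$. This is impossible, because $(x+c)-(y-c)\ge2c\ge a$. Hence the points of a chain are distinct.

Whether $na\le z$ depends only on the cell of $z$. So for a link $x\to y$, the conditions $x<na\le x+c$ and $y-c<na\le y$ are equivalent. In other words,
$$\chi_{[-c,0)}(x-na)=\chi_{[0,c)}(y-na).$$
The sum along a chain therefore telescopes:
$$\sum_{i=1}^kH_c(x_i-na)=\chi_{[0,c)}(x_1-na)-\chi_{[-c,0)}(x_k-na).\tag{6}$$
Taking all $b_i=1$ in (5) gives $Ak\le2\lceil c/a\rceil$. This proves (b) ⇒ (a) and the upper bound in (1).

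## 4. Bounded chains give a frame

Assume $L<\infty$. We show that $A>0$.

### The case $a<1$

Let $P_\pm x$ be the point $y\in x+\mathbb Z$ with $y\mp c\sim x$, when there is one. It is unique because $a\le1$. Distinct points of a coset $x+\mathbb Z$ lie in distinct cells, so the partial maps $P_\pm$ are strictly increasing on each coset. They preserve cosets, so they are injective. They are also piecewise translations. Hence
$$U_\pm f(x)=\begin{cases}f(P_\pm x)&\text{if }P_\pm x\text{ is defined},\\0&\text{otherwise}\end{cases}$$
defines two contractions on $L^2(\mathbb R)$.

By definition, $x\to y$ means that $y=P_+x$ and $x=P_-y$. Put $R=P_-\circ P_+$. Then
$$E=\{x:Rx\text{ is defined and equals }x\}$$
is the set of starting points of links.

**Lemma 4.** *Let $K=\lceil a/(1-a)\rceil$. If $x\notin E$, then $R^Kx$ is undefined.*

*Proof.* Suppose that $Rx$ is defined and $\sigma:=Rx-x\ne0$. The point $z=P_+x-c$ satisfies $z\sim x$ and $|Rx-z|<a$. So the integer $\sigma$ has $|\sigma|<2a$, which gives $\sigma=\pm1$.

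Since $|x+\sigma-z|<a$, the point $x+\sigma(1-a)$ lies between $x$ and $z$, and hence in the cell of $x$. This point is congruent to $Rx$ modulo $a$. Therefore
$$t(Rx)=t(x)+\sigma(1-a).$$
As $R$ is strictly increasing on $x+\mathbb Z$, the sequence $x,Rx,R^2x,\dots$ is strictly monotone for as long as it is defined. So the last formula holds at every step, with the same $\sigma$. If $R^Kx$ were defined, we would have $|t(R^Kx)-t(x)|=K(1-a)\ge a$, which is impossible. ∎

We use two elementary inequalities, valid for any contraction $T$:
$$\|f-Tf\|^2\le2\operatorname{Re}\langle f-Tf,f\rangle,\qquad\|f-T^kf\|\le k\|f-Tf\|.\tag{7}$$
The first follows by expanding the square, and the second by telescoping. Fix $f\in L^2(\mathbb R)$ and put
$$D=\|f-U_+f\|+\|f-U_-f\|.$$

**Step 1: $Q(f)$ controls $D$.** With $h=\chi_{[0,\infty)}$ we have $H_c(x)=2h(x)-h(x-c)-h(x+c)$. Hence
$$H_c(x)-H_c(x-a)=2\chi_I(x)-\chi_I(x-c)-\chi_I(x+c).$$
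For $x$ in the cell $I+na$, this gives
$$F_n(x)-F_{n+1}(x)=2f(x)-U_+f(x)-U_-f(x).$$
Cells have length at most $1$ and the $F_n$ are $1$-periodic, so (4) yields
$$\|2f-U_+f-U_-f\|^2=\sum_n\int_{I+na}|F_n-F_{n+1}|^2\le4Q(f).$$
By the first inequality in (7),
$$D^2\le4\operatorname{Re}\langle2f-U_+f-U_-f,f\rangle\le8\,Q(f)^{1/2}\|f\|.\tag{8}$$

**Step 2: $D$ controls $\|f\|$.** The contraction $V=U_+U_-$ is composition with $R$, extended by zero. It satisfies
$$\|f-Vf\|\le\|f-U_+f\|+\|U_+(f-U_-f)\|\le D.$$
By Lemma 4, $V^Kf$ vanishes outside $E$. So by (7),
$$\|\chi_{\mathbb R\setminus E}f\|\le\|f-V^Kf\|\le KD.$$

Now consider the contraction $W=\chi_EU_+$. We have $Wf(x)=f(y)$ if $x\to y$, and $Wf(x)=0$ if no link starts at $x$. There is no chain of length $L+1$, so $W^L=0$. By (7) again,
$$\|f\|\le L\|f-Wf\|\le L\big(\|\chi_{\mathbb R\setminus E}f\|+\|f-U_+f\|\big)\le L(K+1)D.\tag{9}$$

Combining (8) and (9) gives
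$$\|f\|^2\le64L^4(K+1)^4\,Q(f).$$
Since $K+1=\lceil1/(1-a)\rceil$, this is the lower bound in (1).

### The case $a=1$

By Section 2, (C1) fails, so $|c-n|\ge\frac12$ for all $n\in\mathbb N$. Since $c\ge\frac12$, we have $c=k+\frac12$ for an integer $k\ge0$. For $x\in[0,1)$, put
$$Z_x(\zeta)=\sum_jH_c(x+j)\zeta^j=\sum_{0\le j<r}\zeta^j-\sum_{-s\le j<0}\zeta^j.$$
Here $(r,s)=(k+1,k)$ if $x<\frac12$, and $(r,s)=(k,k+1)$ otherwise.

We have $(1-\zeta)Z_x(\zeta)=2-\zeta^r-\zeta^{-s}$. A zero of $Z_x$ on the unit circle would therefore satisfy $\zeta^r=\zeta^s=1$, and so $\zeta=1$. But $Z_x(1)=r-s\ne0$. Only two functions $Z_x$ occur, so $|Z_x|\ge\mu$ on the unit circle for some $\mu>0$ independent of $x$.

The sequence $(F_n(x))_n$ is the convolution of $(f(x+j))_j$ with $(H_c(x-j))_j$. By Parseval's identity, for almost every $x\in[0,1)$,
$$\sum_n|F_n(x)|^2\ge\mu^2\sum_j|f(x+j)|^2.$$
Integrating over $[0,1)$ gives $A\ge\mu^2$.

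This proves (a) ⇒ (b), and completes the proofs of Theorems 2 and 1. ∎

## 5. A uniform bound at rational density

The following consequence of (1) is not needed for Theorem 1.

**Corollary 5.** *Let $a=p/q<1$ with $p,q\in\mathbb N$. For every $c$ such that $\mathcal G(H_c;a,1)$ is a frame, its optimal lower frame bound is at least $\frac1{64}(pq)^{-4}$.*

*Proof.* Along a chain, the residues $t(x_i)$ lie in $I\cap(x_1+q^{-1}\mathbb Z)$, a set of $p$ points. A chain of length $p+1$ would therefore have $x_j-x_i\in a\mathbb Z$ for some $i<j$. Translation by $a\mathbb Z$ preserves links, so the piece $x_i\to\dots\to x_j$ could be repeated indefinitely, giving $L=\infty$. Hence a frame has $L\le p$. Now use (1) and $\lceil1/(1-a)\rceil\le q$. ∎
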